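\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Proof}{\noindent{\it Proof --- }}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ups}{\upsilon}
\newcommand{\Ups}{\Upsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the large-volume asymptotics\\[1mm] of bound state form factors in the XXZ chain}
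\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kozlowski determined the large-volume behaviour of the form factors of the massless XXZ chain between the ground state and an excited state made of particles, holes and bound states. We give a much shorter proof of his theorem, with the same remainder. The scalar product involves the excited state only through a holomorphic function, its transfer matrix eigenvalue, so the maximum principle removes the string deviations. The norm is reduced by completing squares. What is left is a product of Gamma functions, whose limit is a Coulomb energy.
\end{abstract}

\section*{Introduction}

In a massless model the form factors of local operators decay as non-integer powers of the volume, and this decay has to be extracted from finite-volume formulae. For the XXZ chain such formulae were obtained by Kitanine, Maillet and Terras \cite{KMT}, building on the formulae for norms \cite{Kor} and scalar products \cite{Sla89} of Bethe vectors. The asymptotic analysis of such determinants was begun by Slavnov \cite{Sla90} for the Bose gas. For the particle-hole states of the chain it was carried out by Kitanine, Kozlowski, Maillet, Slavnov and Terras \cite{KKMST09,KKMST11}.

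Bound states are described by strings of complex Bethe roots, and they make several factors exponentially large or small. The reduction of the determinants to the string centres was performed formally in \cite{KK,CHM}. Complex roots in the massive chain and in the isotropic chain at zero field are treated in \cite{DGKS,KiKu}. For the massless chain in a magnetic field the problem was solved by Kozlowski \cite{K}, and we know of no other proof of his theorem.

The proof in \cite{K} turns the products over Bethe roots into contour integrals of a counting function. An odd string centred in the Fermi zone makes that function singular, so exponentially close zeros and poles have to be followed through every factor. The proof also needs uniform expansions of Cauchy transforms near the Fermi points, several integrals of Gamma functions, and a discrete resolvent. We replace all this by three observations.
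\begin{enumerate}
\item The scalar product depends on the excited state through its transfer matrix eigenvalue. This function is holomorphic, so it can be estimated away from the strings and then everywhere by the maximum principle.
\item The norm is the determinant of a quadratic form. Its singular terms disappear on completing squares.
\item With the counting function as a coordinate, the double product over the Fermi sea is a product of Gamma functions. The potential felt by an excitation follows from its values far from the sea, again by the maximum principle.
\end{enumerate}

The theorem and its regularisation by a parameter $\varrho$ are due to \cite{K}. The dependence of scalar products on the eigenvalue is made explicit by Belliard and Slavnov \cite{BS}, and ratios of eigenvalues organise the thermal form factors of \cite{DGK}. The change of variables in the norm refines the row and column operations of \cite{KK}. The use of the counting function as a coordinate comes from \cite{Sla90,KKMST09,KKMST11}. Our proof takes from the literature a finite-volume identity and known properties of the ground state. It uses no lemma of \cite{K}. As in that paper, the theorem concerns solutions of the Bethe equations of a prescribed shape, and their existence is not at issue.

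Section \ref{S1} describes the states and gives the theorem. Section \ref{S2} deals with counting functions. Section \ref{S3} contains the finite-volume formula and the explicit amplitude. The three factors of that formula are analysed in Sections \ref{S4}, \ref{S5} and \ref{S6}. Appendix \ref{A} contains an estimate on Fredholm series, and Appendix \ref{B} translates the amplitude into the notation of \cite{K}.

\section{The model and the main result}\label{S1}

\subsection{The model}

We consider a chain of even length $L$ with Hamiltonian
\[
J\sum_{a=1}^L\big(\sigma^x_a\sigma^x_{a+1}+\sigma^y_a\sigma^y_{a+1}+\cos\zeta\,\sigma^z_a\sigma^z_{a+1}\big)-\frac h2\sum_{a=1}^L\sigma^z_a ,
\qquad 0<\zeta<\pi,\quad 0<h<h_{\rm c}.
\]
The bare momentum, bare phase and kernel are
\[
p_0(\om)=\ii\ln\frac{\sinh(\ii\zeta/2+\om)}{\sinh(\ii\zeta/2-\om)},\qquad
\vartheta(\om)=\ii\ln\frac{\sinh(\ii\zeta+\om)}{\sinh(\ii\zeta-\om)},\qquad K=\frac{\vartheta'}{2\pi}.
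\]
The field fixes a bounded Fermi zone $I=[-q,q]$. The operator $\mathsf K$ with kernel $K(\om-s)$ on $C(I)$ has norm at most $\int_\R|K|=|1-2\zeta/\pi|<1$. The dressed momentum $p$ is the odd function with $(\id+\mathsf K)p'=p_0'$. It is known that $p'>0$ on $\R$, see \cite{K2}. We set $\xi=(p+p(q))/2\pi$ and $D=\xi(q)$.

An exact string of length $r$ and centre $c$ consists of the points $z_k(c,r)=c+\ii\frac\zeta2(r+1-2k)$, $1\le k\le r$. Put
\[
K_{r,r'}(c-c')=\sum_{k,k'}K\big(z_k(c,r)-z_{k'}(c',r')\big),\qquad
p_r'(c)=\sum_k p_0'\big(z_k(c,r)\big)-\int_IK_{r,1}(c-s)p'(s)\,\dd s .
\]
The poles of the summands at $c=c'$ cancel in pairs, and $p_1'=p'$.

For a finite set $\Omega$ let $Q_\Omega(\om)=\prod_{\mu\in\Omega}\sinh(\om-\mu)$. A set $\Ups$ solves the Bethe equations if $\mf a=1$ on $\Ups$, where
\begin{equation}\label{a}
\mf a(\om)=-\ee^{-2\pi\ii\alpha}\,\ee^{\ii Lp_0(\om)}\,\frac{Q_\Ups(\om+\ii\zeta)}{Q_\Ups(\om-\ii\zeta)} .
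\end{equation}
As in \cite{K} we allow a real twist $|\alpha|\le L^{-3}$, the same for both states. The periodic chain has $\alpha=0$.

\subsection{The states}

The ground state $\La=\{\la_k\}_1^N$ is the real solution of $x(\la_k)=k$, where
\[
2\pi x(\om)=Lp_0(\om)-\sum_k\vartheta(\om-\la_k)+\pi(N+1-2\alpha).
\]
We use the following weak form of the expansion proved in \cite{K2}.\footnote{That paper has $\alpha=0$. The Jacobian of the equations $x(\la_k)=k$ has an inverse of norm $O(1/L)$ on $\ell^\infty$, since $x'\asymp L$ and $\|\mathsf K\|<1$. So a twist $|\alpha|\le L^{-3}$ moves the roots by $O(L^{-4})$ and preserves (H0).}
\begin{itemize}
\item[(H0)] $N=DL+O(1)$, and $x=L\xi+O(1)$ in a fixed complex neighbourhood of any bounded real interval.
\end{itemize}

The excited state $\Ups\ne\La$ is a bounded set of $M$ distinct Bethe roots. None equals $\pm\ii\zeta/2$ and no two differ by exactly $\ii\zeta$, modulo $\ii\pi$. It is a union of strings $\{z_k(c,r)+\delta_k\}_{k=1}^r$ with centres on $\R\cup(\R+\ii\pi/2)$. We normalise the centre to be the middle root, or the mean of the two middle roots. Strings of length one are called \emph{simple roots}. All but boundedly many roots are simple and real.

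For each string let $\vartheta_{c,r}(\om)$ be a bounded real-analytic determination modulo $2\pi$ of $\sum_k\vartheta(\om-z_k(c,r))$, equal to $\vartheta(\om-c)$ for a simple real root. The counting function of $\Ups$ is
\[
2\pi y(\om)=Lp_0(\om)-\sum_{\rm strings}\vartheta_{c,r}(\om)+\pi(M+1-2\alpha).
\]
Thus $\ee^{2\pi\ii y}$ is \eqref{a} with the deviations $\delta_k$ set to zero.

Fix $n=O(\sqrt L)$, which will bound the number of massless excitations. Call a quantity \emph{negligible} if it is $O(L^{-k(n+1)})$ for every $k$. Exponentially small quantities are negligible, and for bounded $n$ the word means $O(L^{-\infty})$. We assume the following.
\begin{itemize}
\item[(H1)] $x-y$ is bounded on a fixed thin rectangle $U$ around a real segment which contains $I$ and the real roots well in its interior.
\item[(H2)] The deviations are negligible. For some $\kappa\ge1$, the centres of two strings of lengths $\ge2$ and equal parity are at least $L^{-\kappa}$ apart. If an odd string has middle root $\mu$ with neighbours $\beta_\pm\pm\ii\zeta$, then $(\beta_+-\beta_-)/(\nu-\mu)^2$ is negligible for every simple root $\nu$.
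\item[(H3)] $p_r'(c)$ stays away from zero for every string. Moreover $\zeta$ is non-resonant: for heights $\mf h,\mf h'$ of the form $\Im z_k(c,r)$, a congruence $\mf h-\mf h'\equiv j\zeta$ with $j\in\{0,\pm1\}$, or $\mf h\equiv\pm\zeta/2$, holds modulo $\pi$ only if it holds identically in $\zeta$.
\end{itemize}

Let $\nu_j\in U$ be the real solution of $y(\nu_j)=j$. By Lemma \ref{label} below, the simple real roots are negligibly close to the points $\nu_j$, where $j$ runs over a set $\mc J\subset\Z$. Fix bounded integers $\varkappa_\pm$ and define the \emph{sea} $\mc S=\{1-\varkappa_-,\dots,N-\varkappa_+\}$. The points $\nu_j$ with $j\in\mc J\setminus\mc S$ are particles, and those with $j\in\mc S\setminus\mc J$ are holes. Simple roots on $\R+\ii\pi/2$ also count as particles. An \emph{excitation} $a$ is a hole, a particle or a longer string. It has a rapidity $c_a$, a length $r_a$, and a sign $\varsigma_a$ equal to $-1$ for holes and $+1$ otherwise.
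\begin{itemize}
\item[(H4)] There are at most $n$ \emph{massless} excitations. These are particles $j=N-\varkappa_++1+p_a^+$ and $j=-\varkappa_--p_a^-$, and holes $j=N-\varkappa_+-h_a^+$ and $j=1-\varkappa_-+h_a^-$, with integers $p_a^\pm,h_a^\pm\ge0$ such that
\[
\epsilon_L=\frac1L\bigg\{\ln L+\sum_{k\in\{p_a^\pm,h_a^\pm\}}\big(k+\tfrac12\big)\Big(1+\Big|\ln\frac{k+1/2}{L}\Big|\Big)\bigg\}\longrightarrow0 .
\]
The number $\ell_\pm$ of particles minus holes at the edge $\pm q$ is bounded. The other excitations, called \emph{massive}, are bounded in number, and the massive particles and holes stay away from $\pm q$.
\end{itemize}

This is the setting of \cite{K}. Condition (H1) is assumed there in Section 3.7. Condition (H2) follows from the smallness of the deviations and Hypothesis 3.3, which asks for $|\nu-\mu|\ge C|\beta_+-\beta_-|^{b}$ with $b<1/2$. The quantity $\epsilon_L$ is the remainder of Theorem 4.2. Non-resonance holds if $\zeta/\pi$ is irrational or if all roots are real. It is not listed in \cite{K} but is used there: for the zeros and poles of $\Phi_{r,s}$ in Section 2.1.1, for the description of the singular roots in Section 3.5, and in dividing by $\sin r\zeta$.

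\subsection{The main result}

Let $F^{(0)}$ be the solution of
\begin{equation}\label{F}
(\id+\mathsf K)F^{(0)}(\om)=\frac{N-M}2+\frac1{2\pi}\bigg\{\sum_{{\rm all}\ a}\varsigma_a\vartheta_{c_a,r_a}(\om)-\sum_{\ups=\pm}\ups\varkappa_\ups\vartheta(\om-\ups q)\bigg\}.
\end{equation}
It is real on $\R$ and holomorphic on $U$. For complex $\varrho$ put
\[
F=F^{(0)}+\varrho,\qquad f_\ups(\om)=\ups\big(F(\om)-\varkappa_\ups\big),\qquad \phi_\ups=f_\ups(\ups q),\qquad \chi_\ups=\phi_\ups+\ell_\ups ,
\]
and define, with the integers $p_a=p_a^\ups$ and $h_a=h_a^\ups$ of one edge,
\[
\mc R_\ups=\frac{\prod_{a<b}(p_a-p_b)^2\prod_{a<b}(h_a-h_b)^2}{\prod_{a,b}(p_a+h_b+1)^2}
\prod_a\frac{\Gamma^2(1+p_a+\phi_\ups)}{\Gamma^2(1+p_a)}
\prod_a\frac{\sin^2\pi\phi_\ups}{\pi^2}\,\frac{\Gamma^2(1+h_a-\phi_\ups)}{\Gamma^2(1+h_a)} .
\]

\begin{theorem}[{\cite[Theorems 1.1 and 4.2]{K}}]\label{main}
Assume {\rm(H0)--(H4)}. Let $\gamma=z$ and $M=N$, or $\gamma=+$ and $M=N+1$. There is a radius $0<r_0<1/4$, depending on the massive data, such that
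\begin{equation}\label{result}
\frac{|\langle\La|\sigma_1^\gamma|\Ups\rangle|^2}{\|\La\|^2\|\Ups\|^2}
=\oint\limits_{|\varrho|=r_0}\prod_{\ups=\pm}\bigg\{\frac{G^2(1+\phi_\ups)}{G^2(1+\chi_\ups)}\,\frac{\mc R_\ups}{(L/2\pi)^{\chi_\ups^2}}\bigg\}
\frac{\mc F^{(\gamma)}(\varrho)\,\big(1+O(\epsilon_L)\big)}{\prod_{a\ {\rm massive}}Lp'_{r_a}(c_a)}\,\frac{\dd\varrho}{2\pi\ii\varrho}.
\end{equation}
Here $G$ is the Barnes function, $\mc F^{(\gamma)}$ is given by \eqref{amp}, and the remainder is uniform on the circle.
\end{theorem}

For bounded $p_a^\pm,h_a^\pm$ the remainder is $O(\ln L/L)$. The proof also shows that \eqref{result} stays true if the exponent of $L/2\pi$ is frozen at its value at $\varrho=0$, so that the power of $L$ comes out of the integral.

\subsection{Main notations}

We work along a sequence of states on which the bounded discrete data are constant and the massive rapidities converge. The radius depends on the limit. Uniformity over bounded sets of data follows by compactness.

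We write $A\simeq B$ if $A/B=1+O(\epsilon_L)$, and $A\doteq B$ if $A/B-1$ is negligible. Positive constants are denoted by $c_0$ and $C$, and $\langle m,g\rangle=\int g\,\dd m$. A prime on an integral means that the interaction of a point mass with itself is omitted. We use the measures
\[
\mf m_0=-F'(s)\,\dd s+\sum_\ups\phi_\ups\delta_{\ups q},\qquad \mf m=-F'(s)\,\dd s+\sum_\ups\chi_\ups\delta_{\ups q}\qquad\text{on } I .
\]
The mass of $\mf m_0$ is $d=\varkappa_--\varkappa_+=|\mc S|-N$, and $f_++f_-=d$. Finally,
\[
\Psi_{r,r'}(u)=\frac{\sinh^2u+\sin^2\frac{(r-r')\zeta}2}{\sinh^2u+\sin^2\frac{(r+r')\zeta}2},\qquad \Psi=\Psi_{1,1}.
\]
By telescoping, $\Psi_{r,r'}(c-c')=\prod_{k,k'}\Psi(z_k(c,r)-z_{k'}(c',r'))$. On the lines where these functions are evaluated, (H3) leaves them no poles and no zeros, except for the zero of $\Psi_{r,r}$ at the origin.

\section{The counting functions}\label{S2}

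By (H0) and (H1), $x'$ and $y'$ equal $L\xi'+O(1)$. Taking $U$ thin enough, $x$ and $y$ are injective on $U$.

\subsection{The real roots}

\begin{lemma}\label{label}
The zeros of $\mf a-1$ near the real segment can be matched one to one, with negligible displacements, with the points $\nu_j$ and the real centres of the odd strings of length $\ge3$. The simple real roots are matched with some of the $\nu_j$.
\end{lemma}

\Proof By (H3), the only zeros and poles of $\mf a$ near $\R$ are the points $\beta_+$ and $\beta_-$ of these strings. Fix $k$. At distance at least $L^{-k(n+1)}$ from the listed points, the holomorphic functions
\[
(\mf a-1)\prod(\om-\beta_-)\qquad\text{and}\qquad(\ee^{2\pi\ii y}-1)\prod(\om-c)
\]
agree in the sense of $\doteq$. The $\nu_j$ are $c_0/L$ apart and the centres are $L^{-\kappa}$ apart, so for large $k$ the points form clusters of at most two. Apply Rouch\'e's theorem to each cluster, for every $k$. The middle roots account for the centres. \qed

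\subsection{Sums over the roots}

From now on, for $|\varrho|\le1/4$, we replace $x$ by $x+\varrho$ and define $\la_k=\la_k(\varrho)$ by $x(\la_k)=k$. The excited state is not changed. Put $\wh F=x-y$, $\wh f_\ups=\ups(\wh F-\varkappa_\ups)$ and
\[
m_0=\sum_{j\in\mc S}\delta_{\nu_j}-\sum_{k=1}^N\delta_{\la_k},\qquad m_1=\sum_{a\ {\rm massless}}\varsigma_a\delta_{c_a}.
\]

\begin{lemma}\label{sum}
One has $\wh F=F+O(1/L)$ on $U$. If $g$ is holomorphic on a fixed neighbourhood of $I$, then, with errors proportional to $\sup|g|$,
\begin{gather*}
\sum_k\frac{g(\la_k)}{x'(\la_k)}=\int_Ig+O(1/L),\qquad \sum_{j\in\mc S}\frac{g(\nu_j)}{y'(\nu_j)}=\int_Ig+O(1/L),\\
\langle m_0,g\rangle=\langle\mf m_0,g\rangle+O(1/L),\qquad \langle m_1,g\rangle=\sum_\ups\ell_\ups\,g(\ups q)+O(\epsilon_L).
\end{gather*}
\end{lemma}

\Proof The first two sums are Riemann sums. The last formula holds because a massless excitation with integer $k$ lies within $O((k+1)/L)$ of its edge. Next, $\nu_k-\la_k=\wh F(\la_k)/x'(\la_k)+O(L^{-2})$. Summing over $k$, and then passing from $\{1,\dots,N\}$ to $\mc S$, gives
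\begin{equation}\label{m0}
\langle m_0,g\rangle=\int_Ig'\wh F-\sum_\ups\ups\varkappa_\ups\,g(\ups q)+O(1/L).
\end{equation}
Take $\varrho=0$ and $g=\vartheta(\om-\cdot)$. The definitions of $x$ and $y$ then show that $\wh F$ solves \eqref{F} up to $O(1/L)$ on $U$. Since $\id+\mathsf K$ is invertible, $\wh F=F+O(1/L)$ on $I$, and hence on $U$. Both functions depend additively on $\varrho$. An integration by parts in \eqref{m0} finishes the proof. \qed

\medskip
Functions of two variables are treated by applying the lemma in each variable.

\section{The form factors of local operators}\label{S3}

\subsection{A holomorphic representation}

For a finite integer-valued measure $m=\sum m_z\delta_z$ put
\[
\mc E(m)=\prod_z(\sin\zeta)^{-m_z^2}\prod_{\{z,z'\}}\Psi(z-z')^{m_zm_{z'}},
\]
where the second product is over unordered pairs of distinct points. Sets are identified with their counting measures. The Gaudin matrix $\mathsf N_\Omega$ is the matrix of the quadratic form
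\begin{equation}\label{form}
\sum_{\mu\in\Omega}Lp_0'(\mu)\,v_\mu^2-\sum_{\{\mu,\mu'\}\subset\Omega}\vartheta'(\mu-\mu')\,(v_\mu-v_{\mu'})^2 .
\end{equation}
Put $V=Q_\Ups/Q_\La$ and
\[
\tau(\om)=\Big(1-\frac1{\mf a(\om)}\Big)\frac{Q_\Ups(\om+\ii\zeta)}{Q_\Ups(\om)},\qquad
T(\om)=\ee^{-2\pi\ii\alpha+\ii Lp_0(\om)}\,\tau(\om)^2=\frac{(1-\mf a(\om))(1-1/\mf a(\om))}{\prod_{\mu\in\Ups}\Psi(\om-\mu)} .
\]
Up to an elementary factor, $\tau$ is the transfer matrix eigenvalue of $\Ups$. By the Bethe equations it is \emph{holomorphic near} $\R$.

\begin{prop}[\cite{KKMST09,KKMST11}]\label{finite}
At $\varrho=0$, the left-hand side of \eqref{result} equals
\begin{equation}\label{exact}
\frac{\mc E(\Ups)}{\det\mathsf N_\Ups}\cdot\frac{\mc E(\La)\prod_kT(\la_k)}{\det\mathsf N_\La}\cdot\wh{\mc C}^{(\gamma)}\Big(\det_N\big[\delta_{jk}+\mc K^{(\gamma)}(\la_j,\la_k)\,w_k\big]\Big)^2,
\qquad w_k=\frac{2\pi\ii\,Q_\La(\la_k+\ii\zeta)}{Q_\La'(\la_k)\,\tau(\la_k)} .
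\end{equation}
For $\gamma=+$,
\[
\mc K^{(+)}(\om,\om')=\frac1{2\pi\ii}\sum_\pm\frac{\pm\sinh(\om'\pm3\ii\zeta/2)}{\sinh(\om'\mp\ii\zeta/2)\sinh(\om-\om'\mp\ii\zeta)},\qquad
\wh{\mc C}^{(+)}=\frac{\sin^2\zeta}{V(\ii\zeta/2)V(-\ii\zeta/2)} .
\]
For $\gamma=z$, with any $\theta\in\La\setminus\Ups$ and $\ee^{\ii\wh{\mc P}}=V(\ii\zeta/2)/V(-\ii\zeta/2)$,
\[
\mc K^{(z)}(\om,\om')=K(\om-\om')-K(\theta-\om'),\qquad
\wh{\mc C}^{(z)}=\frac{16\sin^2(\wh{\mc P}/2)}{(1-\mf a(\theta))(1-1/\mf a(\theta))\,V(\theta+\ii\zeta)V(\theta-\ii\zeta)} .
\]
\end{prop}

This identity comes from extracting a Cauchy determinant from Slavnov's determinant. The derivation is algebraic and does not need real roots. It is also the starting point of \cite{K}, where it is written with $V$ and the shift function instead of $\tau$. Factors of $\tau$ in denominators cancel against $T$, as we check below.

\medskip
For $\gamma=z$ we choose $\theta=\la_{k_0}(0)$ at distance at least $c_0/L$ from $\Ups$. Such a root exists. Otherwise, along a subsequence, $\Ups=\{\mu_k\}_1^N$ with $\mu_k=\la_k(0)+o(1/L)$. Then all roots are simple and real and $x-y=o(1)$ at $\varrho=0$, so $y(\mu_k)=k$. Thus $\Ups$ solves the ground state equations. Their real solution is unique \cite{K2} (for $\alpha\ne0$, local uniqueness follows from the footnote), so $\Ups=\La$, which is excluded. We may assume that $\theta$ converges.

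Define $A(\varrho)$ by replacing $\la_k(0)$ by $\la_k(\varrho)$ in \eqref{exact}, with two exceptions. The ratio $\det\mathsf N_\La/\prod_k2\pi x'(\la_k)$ keeps its value at $\varrho=0$, and so do the arguments $\theta\pm\ii\zeta$ of $V$.

\begin{lemma}\label{holo}
$A$ is holomorphic in a disc around $0$ which does not depend on $L$.
\end{lemma}

\Proof The products $\tau(\la_k)w_k$ are holomorphic in $\varrho$. Hence so is $\prod_k\tau(\la_k)$ times the determinant, which settles $\gamma=+$. For $\gamma=z$, row $k_0$ of the matrix is a row of the identity, so the factors $\tau(\la_k)$ with $k\ne k_0$ suffice. The remaining factor $T(\la_{k_0})$ combines with $\wh{\mc C}^{(z)}$ to give $\prod_{\mu\in\Ups}\Psi(\la_{k_0}-\mu)^{-1}$. This is holomorphic as long as $\la_{k_0}(\varrho)$ avoids $\Ups$. \qed

\medskip
By Cauchy's formula, Theorem \ref{main} follows once $A$ has been estimated on a small circle.

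\subsection{The amplitude}

In this subsection $a,b$ run over the massive excitations. The Coulomb factor is
\[
\mc W=\frac{\exp\big\{\frac12\iint'\ln\Psi(s-t)\,\dd\mf m(s)\,\dd\mf m(t)\big\}}{(\sin\zeta)^{\chi_+^2+\chi_-^2}}
\prod_a\frac{\exp\big\{\varsigma_a\langle\mf m,\ln\Psi_{1,r_a}(\cdot-c_a)\rangle\big\}}{\sin r_a\zeta}
\prod_{a<b}\Psi_{r_a,r_b}(c_a-c_b)^{\varsigma_a\varsigma_b}.
\]
Next let
\begin{gather*}
W(\om)=\frac{\sinh^{\varkappa_-}(\om+q)}{\sinh^{\varkappa_+}(\om-q)}\exp\int_IF(s)\coth(s-\om)\,\dd s,\\
\mc V(\om)=W(\om)\prod_\ups\sinh^{\ell_\ups}(\om-\ups q)\prod_a\prod_{k=1}^{r_a}\sinh^{\varsigma_a}\big(\om-z_k(c_a,r_a)\big),\qquad
\mc B(\om)=\frac{\mc V(\om)}{\mc V(\om+\ii\zeta)} .
\end{gather*}
The factors of a string of length $\ge2$ telescope in $\mc B$, and by (H3) they have no zeros or poles near $\R$. An arrow $\uparrow$ denotes continuation across $(-q,q)$ from above. Below the axis, $\mc B^\uparrow=\ee^{2\pi\ii F}\mc B$.

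Suppose that $F$ is not an integer at $\pm q$ or at a massive hole. Let $\mathscr C$ be a thin counterclockwise loop around $I$. Let $\mathscr C'$ be a union of small counterclockwise circles inside $\mathscr C$, centred on $I$. They must enclose all zeros of $1-\ee^{2\pi\ii F}$ inside $\mathscr C$, but neither $\pm q$ nor a massive hole. Define
\begin{equation}\label{I}
\mc I[g]=\oint_{\mathscr C}\frac{\mc B\,g}{1-\ee^{2\pi\ii F}}\,\dd\om-\oint_{\mathscr C'}\frac{\mc B^\uparrow g}{1-\ee^{2\pi\ii F}}\,\dd\om .
\end{equation}
By Cauchy's theorem this does not depend on the contours. It is the integral along a loop around $I$ which is pinched so as to leave the zeros outside. For non-real $\varrho$ one can take $\mathscr C'$ empty. Let $\Det(\mc K,\mc I)$ be the Fredholm determinant of a kernel $\mc K$ with respect to $\mc I$, as in Appendix \ref{A}.

With $\ee^{\ii\mc P}=\mc V(\ii\zeta/2)/\mc V(-\ii\zeta/2)$, set
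\[
\mc C^{(+)}=\frac{\sin^2\zeta}{\mc V(\ii\zeta/2)\mc V(-\ii\zeta/2)},\qquad
\mc C^{(z)}=\frac{4\sin^2(\mc P/2)}{\sin^2\pi F(\theta)\;\mc V(\theta+\ii\zeta)\mc V(\theta-\ii\zeta)} .
\]
The amplitude in Theorem \ref{main} is
\begin{equation}\label{amp}
\mc F^{(\gamma)}=\prod_\ups\frac{G^2(1+\chi_\ups)}{(2\pi)^{\chi_\ups}\,p'(q)^{\chi_\ups^2}}\cdot\prod_{\varsigma_a=-1}4\sin^2\pi F(c_a)\cdot\mc W\,\mc C^{(\gamma)}\bigg(\frac{\Det(\mc K^{(\gamma)},\mc I)}{\det(\id+\mathsf K)}\bigg)^2 .
\end{equation}
It is a smooth function of the massive rapidities wherever $\mc C^{(\gamma)}$ is finite. One may take for $\theta$ any point of $I$ which is not a string centre and where $F^{(0)}$ stays away from $\Z$, since the nearest $\la_k(0)$ is then admissible.

\subsection{The radius}

\begin{lemma}\label{radius}
For all but countably many $r_0$, the following quantities stay away from zero on $|\varrho|=r_0$ for large $L$: $\sin\pi F$ at $\pm q$ and at the massive holes; $\Det(\mc K^{(\gamma)},\mc I)$; and, for $\gamma=z$, $\sin\pi F(\theta)$ and $\sin(\mc P/2)$.
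\end{lemma}

\Proof It suffices to treat the limiting data. The claim is clear for the sines, since $\mc P$ depends on $\varrho$ through $2\varrho\,p_0(q)$. The determinant is holomorphic in $\varrho$ outside a discrete subset of $\R$, so we only need to show that it is not identically zero.

The function $\mc B$ depends on $\varrho$ through the factor $\ee^{\varrho(\mc L(\om)-\mc L(\om+\ii\zeta))}$, where
\[
\mc L(\om)=\int_I\coth(s-\om)\,\dd s=\ln\frac{\sinh(\om-q)}{\sinh(\om+q)} .
\]
The ratio is negative only on $I+\ii\pi\Z$, so $|\Im\mc L|<\pi$ elsewhere. Take $\varrho=-\ii s$ with $s\to+\infty$. On a fixed loop $\mathscr C$ we get $\mc B=O(\ee^{(2\pi-c_0)s})$, whereas $|\ee^{2\pi\ii F}|\asymp\ee^{2\pi s}$ on and inside $\mathscr C$. Thus $\mc I\to0$ and the determinant tends to $1$. \qed

\medskip
We fix such an $r_0$, small enough for Lemma \ref{holo}. In Sections \ref{S5} and \ref{S6}, $|\varrho|=r_0$.

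\section{Analysis of the norm}\label{S4}

Here $b$ runs over all strings of $\Ups$, simple roots included. Put
\[
\varpi_b=L\sum_kp_0'\big(z_k(c_b,r_b)\big)-2\pi\sum_{b'}K_{r_b,r_{b'}}(c_b-c_{b'}),\qquad
\ov{\mc E}=\prod_b\frac1{\sin r_b\zeta}\prod_{b<b'}\Psi_{r_b,r_{b'}}(c_b-c_{b'}).
\]
Lemma \ref{sum} gives $\varpi_b=Lp'_{r_b}(c_b)+O(1)$. For a simple root, $\varpi_b=2\pi y'(c_b)$, where $y$ is defined near $\R+\ii\pi/2$ by the same formula as near $\R$.

\subsection{Two consequences of the Bethe equations}

\begin{lemma}\label{coll}
{\rm(i)} Let $\mu$ be the middle root of an odd string of length $\ge3$. At most one simple root $\nu$ has $|\nu-\mu|\le L^{-\kappa-2}$. If there is one, then $(\mu-\beta_\pm)/(\nu-\mu)$ is negligible, after exchanging the names of $\mu$ and $\nu$ if necessary.

{\rm(ii)} If $u_\pm\pm\ii\zeta/2$ are the middle roots of an even string, then $(u_+-u_-)/u_+^2$ is negligible.
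\end{lemma}

\Proof (i) Near a simple root on either line, $|y'|\asymp L$ by (H3). So the proof of Lemma \ref{label} applies and gives uniqueness. Let $\mu$ be the nearer of the two roots to $\beta_+$. If this requires an exchange, the two roots are negligibly close.

In the disc $|\om-\mu|\le L^{-\kappa-1}$ write $\mf a=\mf b\cdot(\om-\beta_+)/(\om-\beta_-)$. Then $\mf b$ is holomorphic and $\mf b\doteq\ee^{2\pi\ii y}$. The equations $\mf a(\nu)=\mf a(\mu)=1$ give
\[
\frac{(\nu-\mu)(\beta_--\beta_+)}{(\nu-\beta_+)(\mu-\beta_-)}=\frac{\mf b(\nu)}{\mf b(\mu)}-1,
\]
and the right-hand side has modulus $\asymp L|\nu-\mu|$. Since $|\nu-\beta_+|\ge|\nu-\mu|/2$, we obtain $|\mu-\beta_-|\le C|\beta_+-\beta_-|/|\nu-\mu|$. Now use (H2).

(ii) This is clear if $|u_+|\ge1/L$. Otherwise multiply the Bethe equations of the upper half of the string. The factors between two roots of this half cancel up to a sign. The two middle roots produce $\sinh(2\ii\zeta+u_+-u_-)/\sinh(u_+-u_-)$, and $\ee^{\ii p_0(u_++\ii\zeta/2)}=O(u_+)$. By (H2) and (H3), the $O(L)$ other factors are bounded, except for boundedly many which are $O(L^\kappa)$. Hence $|u_+-u_-|\le(C|u_+|)^L$, which proves the claim. \qed

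\subsection{The Gaudin determinant}

\begin{prop}\label{norm}
One has
\[
\frac{\mc E(\Ups)}{\det\mathsf N_\Ups}\simeq\frac{\ov{\mc E}}{\det(\id+\mathsf K)\prod_b\varpi_b},\qquad
\frac{\det\mathsf N_\La}{\prod_k2\pi x'(\la_k)}\bigg|_{\varrho=0}\simeq\det(\id+\mathsf K).
\]
\end{prop}

\Proof The second formula follows from Lemmas \ref{sum} and \ref{fred}.

For the first, call a pair of consecutive roots of a string a \emph{link}. In \eqref{form} take as new variables the value of $v$ at one middle root of each string and the differences $\eta_e$ along the links. This change of variables is unimodular. The link $e$ contributes $g_e\eta_e^2$, where $g_e$ is the value of $-\vartheta'$ on the link, and $1/g_e$ is negligible. By (H2) and (H3) all other coefficients are $O(L^C)$, except in the two situations below. In each we split off the polar terms, which leaves coefficients of size $O(L^C)$.

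\emph{A simple root $\nu$ near the middle root $\mu$ of an odd string.} With $v=v_\nu-v_\mu$, and $\eta_\pm$ the two middle link variables, the polar terms are
\[
\sum_\pm\mp\ii\bigg[\frac{(v-\eta_\pm)^2}{\nu-\beta_\pm}+\frac{\eta_\pm^2}{\mu-\beta_\pm}\bigg]
=\sum_\pm\mp\ii\bigg[\frac{\Sigma_\pm}{(\nu-\beta_\pm)(\mu-\beta_\pm)}\Big(\eta_\pm-\frac{\mu-\beta_\pm}{\Sigma_\pm}\,v\Big)^2+\frac{v^2}{\Sigma_\pm}\bigg],
\]
where $\Sigma_\pm=\nu+\mu-2\beta_\pm$. By Lemma \ref{coll}(i), $\Sigma_\pm\doteq\nu-\beta_\pm\doteq\nu-\mu$. So the link variables are shifted by negligible multiples of $v$, and their coefficients remain $\doteq g_e$. The leftover coefficient of $v^2$ is $O\big((\beta_+-\beta_-)/(\nu-\mu)^2\big)$, which is negligible by (H2).

\emph{An even string with $|u_+|\le1/L$.} The polar terms are
\[
-\ii L\Big[\frac{v^2}{u_+}-\frac{(v-\eta)^2}{u_-}\Big]+\frac{\ii\,\eta^2}{u_+-u_-}.
\]
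Completing the square shifts $\eta$ by $O(L(u_+-u_-)/u_+)\,v$ and leaves $O(L^2(u_+-u_-)/u_+^2)\,v^2$. Both are negligible by Lemma \ref{coll}(ii), and the coefficient of the square is $\doteq g_e$.

After these unimodular shifts the form is a sum of squares of link variables, with coefficients $\doteq g_e$, plus a form with coefficients $O(L^C)$. When the link variables vanish, the matrix of the latter is
\[
\mathsf N^{\rm red}_{bb'}=\varpi_b\,\delta_{bb'}+2\pi K_{r_b,r_{b'}}(c_b-c_{b'})
\]
up to negligible entries. Indeed, the polar terms that we split off cancel for exact strings. The inverse of the link block is negligible, so the Schur complement gives
\[
\det\mathsf N_\Ups\doteq\prod_eg_e\cdot\det\big[\mathsf N^{\rm red}+\text{negligible}\big].
\]
Divide column $b$ by $\varpi_b$. By Lemma \ref{sum} the weights $2\pi/\varpi_b$ of the sea approximate $\int_I$ to order $1/L$, and each excitation changes them by $O(1/L)$. So Lemma \ref{fred} shows that the last determinant is $\simeq\det(\id+\mathsf K)\prod_b\varpi_b$.

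It remains to compute $\mc E(\Ups)/\prod_eg_e$. Two different strings contribute $\doteq\Psi_{r,r'}(c-c')$. This follows from (H2) and, in the first situation above, from $(\nu-\mu)^2\doteq(\nu-\beta_+)(\nu-\beta_-)$. On a link, $-\Psi(u)/\vartheta'(u)=-\sinh^2u/\sin2\zeta$. So one string contributes, up to $\doteq$,
\[
\frac1{\sin^r\zeta}\Big(\frac{\sin^2\zeta}{\sin2\zeta}\Big)^{r-1}\prod_{j=2}^{r-1}\Big(\frac{\sin^2j\zeta}{\sin(j+1)\zeta\,\sin(j-1)\zeta}\Big)^{r-j}=\frac1{\sin r\zeta}. \qquad\qed
\]

In $\ov{\mc E}$ and $\varpi_b$ we may, and do, replace the simple real roots by the points $\nu_j$. The relative change is negligible.

\section{Analysis of the double products}\label{S5}

\subsection{Removing the string deviations}

Let $\ov Q$ be $Q_\Ups$ with exact strings, and with the points $\nu_j$, $j\in\mc J$, in place of the simple real roots. Put
\[
\ov\tau(\om)=\big(1-\ee^{-2\pi\ii y(\om)}\big)\frac{\ov Q(\om+\ii\zeta)}{\ov Q(\om)},\qquad
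\ov T(\om)=\frac{4\sin^2\pi y(\om)}{\prod_b\Psi_{1,r_b}(\om-c_b)} .
\]

\begin{lemma}\label{remove}
For every $k$, $\tau(\la_k)\doteq\ov\tau(\la_k)$ and $T(\la_k)\doteq\ov T(\la_k)$. Moreover $\la_k$ is at distance at least $c_0/L$ from every $\nu_j$ with $j\notin\mc J$.
\end{lemma}

\Proof A point $\nu_j$ with $j\notin\mc J$ is a massive hole, or close to $\pm q$, or far from $I$. In the first two cases $x(\nu_j)=j+\wh F(\nu_j)$ stays away from $\Z$ by Lemma \ref{radius}. This proves the last claim.

The functions $\ov\tau$ and $\ov T$ are holomorphic near $I$ and vanish only at these points. So $\tau/\ov\tau$ and $T/\ov T$ are holomorphic in a disc of radius $c_0/L$ around $\la_k$. The disc contains boundedly many $\nu_j$ and string centres. Choose a concentric circle whose distance from all of them is of order $1/L$. On it both ratios are $\doteq1$, factor by factor. Apply the maximum principle. \qed

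\subsection{The sea}

For a measure supported near $\R$, write
\[
\mc E(m)=\mc E_0(m)\,\ee^{-\langle m\otimes m,\mf k\rangle},\qquad
\mc E_0(m)=\prod_{\{z,z'\}}\sinh^{2m_zm_{z'}}(z-z'),
\]
where $\mf k(s,t)=\frac12\ln\big(\sinh^2(s-t)+\sin^2\zeta\big)$. Put $\varphi(s,t)=\sinh(s-t)/(y(s)-y(t))$. Then $\varphi(s,s)=1/y'(s)$, and so
\begin{equation}\label{coord}
\mc E_0(m)=\ee^{\langle m\otimes m,\ln\varphi\rangle}\prod_zy'(z)^{m_z^2}\prod_{\{z,z'\}}\big(y(z)-y(z')\big)^{2m_zm_{z'}} .
\end{equation}
Both $\mf k$ and $\ln\varphi$ are holomorphic on $U\times U$, and
\begin{equation}\label{phi}
\ln\varphi(s,t)=-\ln L+\ln\frac{\sinh(s-t)}{\xi(s)-\xi(t)}+O(1/L).
\end{equation}

\begin{prop}\label{sea}
One has
\[
\frac{\mc E_0(m_0)\prod_k4\sin^2\pi y(\la_k)}{\prod_k2\pi x'(\la_k)\prod_{j\in\mc S}2\pi y'(\nu_j)}
\simeq\prod_\ups\frac{G^2(1+\phi_\ups)}{(2\pi)^{\phi_\ups}(L\xi'(q))^{\phi_\ups^2}}\cdot\exp\iint{}'\ln|\sinh(s-t)|\,\dd\mf m_0\,\dd\mf m_0 .
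\]
If some $\la_k$ equals some $\nu_j$, the left-hand side is defined by continuity.
\end{prop}

\Proof \emph{An exact formula.} Write $F_k=\wh F(\la_k)$ and $f_{\pm,k}=\wh f_\pm(\la_k)$, so that $y(\la_k)=k-F_k$. Put $\Theta_{jk}=(F_j-F_k)/(j-k)$ for $j\ne k$, and $\Theta_{kk}=\wh F'(\la_k)/x'(\la_k)$. By the reflection formula,
\[
\prod_{j\in\mc S}\big(y(\la_k)-j\big)=\pm\frac{\sin\pi y(\la_k)}\pi\,\Gamma(k+f_{-,k})\,\Gamma(N+1-k+f_{+,k}).
\]
By \eqref{coord}, the left-hand side of the proposition therefore equals $(2\pi)^{-d}\,\ee^{\langle m_0\otimes m_0,\ln\varphi\rangle}\mc Z$, where
\[
\mc Z=\frac{G^2(N+d+1)}{G^2(N+1)}\prod_{j,k=1}^N(1-\Theta_{jk})\prod_{k=1}^N\frac{\Gamma^2(k)\,\Gamma^2(N+1-k)}{\Gamma^2(k+f_{-,k})\,\Gamma^2(N+1-k+f_{+,k})} .
\]

\emph{The double product.} Regard $F$ and $f_\pm$ as functions of $u=\xi/D\in[0,1]$, and write $F_\pm=F(\pm q)$. Since $\Theta_{jk}=O(1/L)$, we may expand the logarithm to second order. With $\psi=\Gamma'/\Gamma$, the off-diagonal linear terms sum exactly to
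\[
\sum_{j\ne k}\Theta_{jk}=2\sum_kF_k\big(\psi(k)-\psi(N+1-k)\big).
\]
The diagonal terms and the quadratic terms are Riemann sums. Hence
\[
\prod_{j,k}(1-\Theta_{jk})\simeq\exp\Big\{-\sum_{j\ne k}\Theta_{jk}+F_--F_+-\frac12\iint\Big(\frac{F(u)-F(v)}{u-v}\Big)^2\dd u\,\dd v\Big\}.
\]

\emph{The Gamma functions.} Put
\[
E_k(z)=\frac{\Gamma(k)\,\ee^{z\psi(k)}}{\Gamma(k+z)},\qquad P(z)=\frac{G(N+1)}{G(N+1+z)}\,\ee^{z\sum_{k=1}^N\psi(k)} .
\]
Then $\prod_{k=1}^NE_k(z)=G(1+z)P(z)$. The expansion of the Barnes function, together with $\sum_k\psi(k)=N\psi(N+1)-N$, gives $P(z)\simeq(\ee/2\pi)^{z/2}N^{-z^2/2}$. When the Gamma functions in $\mc Z$ are expressed through $E_k$, the terms containing $\psi$ cancel $\sum_{j\ne k}\Theta_{jk}$, and we get
\[
\mc Z\simeq\frac{\prod_kE_k^2(f_{-,k})\,E_{N+1-k}^2(f_{+,k})}{P^2(d)}\exp\Big\{F_--F_+-\frac12\iint\Big(\frac{F(u)-F(v)}{u-v}\Big)^2\Big\}.
\]
Now $f_{-,k}-\phi_-=O(k/L)$ and $\phi_-\notin\Z$. Also $\partial_z\ln E_k(z)=-z/k+O(k^{-2})$ away from the poles of $\Gamma(k+z)$. Thus
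\[
\ln\frac{E_k(f_{-,k})}{E_k(\phi_-)}=-\frac{f_{-,k}^2-\phi_-^2}{2k}+O\Big(\frac1{kL}\Big).
\]
The errors add up to $O(\ln L/L)$, and the main terms form a Riemann sum. The same holds at the other edge. Since $\phi_++\phi_--d=F_+-F_-$, we arrive at
\[
\mc Z\simeq G^2(1+\phi_-)\,G^2(1+\phi_+)\,(2\pi)^{F_--F_+}\,N^{d^2-\phi_-^2-\phi_+^2}\,\ee^{X},
\]
where
\[
X=-\frac12\iint\Big(\frac{F(u)-F(v)}{u-v}\Big)^2-\int\frac{f_-^2-\phi_-^2}{u}-\int\frac{f_+^2-\phi_+^2}{1-u} .
\]

\emph{The energy.} Two integrations by parts turn the first term of $X$ into
\[
\iint F'(u)F'(v)\ln|u-v|+\int\frac{(F-F_-)^2}{u}+\int\frac{(F-F_+)^2}{1-u}.
\]
Since $f_\pm=\phi_\pm\pm(F-F_\pm)$, it follows that
\[
X=\iint F'F'\ln|u-v|+2\phi_-\int\frac{F-F_-}{u}-2\phi_+\int\frac{F-F_+}{1-u}=\iint{}'\ln|u-v|\,\dd\mf m_0\,\dd\mf m_0 .
\]
The power of $N$ replaces $|u-v|$ by $N|u-v|\simeq L|\xi(s)-\xi(t)|$. Finally, evaluate $\langle m_0\otimes m_0,\ln\varphi\rangle$ by \eqref{phi} and Lemma \ref{sum}. This changes $L|\xi(s)-\xi(t)|$ into $|\sinh(s-t)|$, and the self-interactions of the two atoms give $(L\xi'(q))^{-\phi_\ups^2}$. \qed

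\subsection{The potential of the sea}

Let $V_0(\om)=\prod_{j\in\mc S}\sinh(\om-\nu_j)/Q_\La(\om)$. At a fixed distance from $I+\ii\pi\Z$, formula \eqref{m0} gives $V_0=W(1+O(1/L))$. Near $I$ we compare $V_0$ with
\begin{align}
\Pi=\frac{\prod_{j\in\mc S}(y-j)}{\prod_{k=1}^N(x-k)}
&=\frac{\Gamma(x+\wh f_-)}{\Gamma(x)}\,\frac{\Gamma(x-N)}{\Gamma(x-N-\wh f_+)}\label{Pi1}\\
&=(-1)^{\varkappa_+}\frac{\sin\pi y}{\sin\pi x}\,\frac{\Gamma(x+\wh f_-)}{\Gamma(x)}\,\frac{\Gamma(N+1-x+\wh f_+)}{\Gamma(N+1-x)} .\label{Pi2}
\end{align}

\begin{lemma}\label{pot}
The function $Y=W\xi^{-f_-}(\xi-D)^{-f_+}$ is holomorphic and has no zeros near $I$. In a fixed neighbourhood of $I$,
\[
V_0=L^{-d}\,Y\,\Pi\,\big(1+O(1/L)\big).
\]
\end{lemma}

\Proof The first claim holds because $\int_IF(s)\coth(s-\om)\dd s-F(\om)\ln\frac{\xi(\om)-D}{\xi(\om)}$ is holomorphic across $I$. The ratio $V_0/\Pi$ is holomorphic too, since $V_0$ and $\Pi$ have the same zeros and poles. On a fixed loop around $I$, up to factors $1+O(1/L)$,
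\[
\Pi=\frac{x^{\varkappa_-}}{(x-N)^{\varkappa_+}}\prod_k\Big(1-\frac{\wh F}{x-k}\Big)=L^d\,\frac{\xi^{\varkappa_-}}{(\xi-D)^{\varkappa_+}}\Big(\frac{\xi-D}{\xi}\Big)^{F}=\frac{L^dW}{Y}.
\]
So the estimate holds on the loop. By the maximum principle it holds inside. \qed

\begin{cor}\label{pot2}
{\rm(i)} In a fixed neighbourhood of an interior point of $I$,
\[
V_0\,\frac{1-\ee^{2\pi\ii x}}{1-\ee^{2\pi\ii y}}\simeq W^\uparrow .
\]
{\rm(ii)} At a massive hole $c$,
\[
\Big(\frac{y'}{V_0'}\Big)^2\simeq\frac{\sin^2\pi F(c)}{\pi^2}\,\exp\Big\{-2\int\ln|\sinh(s-c)|\,\dd\mf m_0\Big\}.
\]
{\rm(iii)} Let $\Omega_\ups=(L\xi'(q))^{-\phi_\ups}\exp\int'\ln|\sinh(s-\ups q)|\,\dd\mf m_0$. At a massless particle, respectively hole, with integer $k$ at the edge $\ups q$,
\[
V_0^2=\Omega_\ups^2\,\frac{\Gamma^2(1+k+\phi_\ups)}{\Gamma^2(1+k)},\qquad
\Big(\frac{y'}{V_0'}\Big)^2=\frac{\sin^2\pi\phi_\ups}{\pi^2\,\Omega_\ups^2}\,\frac{\Gamma^2(1+k-\phi_\ups)}{\Gamma^2(1+k)},
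\]
up to factors $1+O\big(\frac{k+1}L\ln\frac L{k+1}\big)$.
\end{cor}

\Proof Stirling's formula in \eqref{Pi2} gives $V_0\sin\pi x/\sin\pi y\simeq\ee^{-\ii\pi F}W^\uparrow$. This is (i). It also gives (ii), because the square of the right-hand side is the product of the two boundary values of $W$.

For (iii) take $\ups=+$. At a particle $x-N=1+k+\wh f_+$, and we use \eqref{Pi1}. At a hole $N+1-x=1+k-\wh f_+$, and we use \eqref{Pi2}. In both cases, up to a factor $1+O((k+1)/L)$,
\[
L^{-d}\,Y\,\frac{\Gamma(x+\wh f_-)}{\Gamma(x)}=L^{-\wh f_+}\,Y(q)D^{f_-(q)}=L^{\phi_+-\wh f_+}\,\Omega_+ .
\]
This gives the stated formulae with $\wh f_+$ in place of $\phi_+$. Now $\wh f_+-\phi_+=O((k+1)/L)$. The logarithmic derivatives in $f$ of $L^{\mp f}\Gamma(1+k\pm f)$ are $O(\ln\frac L{k+1})$, and $\sin\pi\phi_+$ stays away from zero. This yields the stated error. The substitution $(x,y)\mapsto(N+1-x,N+1-y)$ exchanges the two edges. \qed

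\subsection{Adding the excitations}

\begin{prop}\label{prod}
With $a$ running over the massive excitations,
\[
\frac{\ov{\mc E}\;\mc E(\La)\prod_k\ov T(\la_k)}{\prod_b\varpi_b\prod_k2\pi x'(\la_k)}
\simeq\prod_\ups\frac{G^2(1+\phi_\ups)\,\mc R_\ups}{(2\pi)^{\chi_\ups}(L\xi'(q))^{\chi_\ups^2}}\cdot
\frac{\prod_{\varsigma_a=-1}4\sin^2\pi F(c_a)}{\prod_aLp'_{r_a}(c_a)}\cdot\mc W .
\]
\end{prop}

\Proof Let $m'$ be $m_1$ minus the point masses at the massive holes. The numerator on the left is the product of $\mc E(m_0+m')\prod_k4\sin^2\pi y(\la_k)$ and of the factors involving a massive particle or a longer string. Those factors are $1/\sin r_a\zeta$, the mutual factors $\Psi_{r_a,r_b}$, and $\exp\langle m_0+m',\ln\Psi_{1,r_a}(\cdot-c_a)\rangle$. Since $\ln\Psi_{1,r_a}(\cdot-c_a)$ is holomorphic near $I$, Lemma \ref{sum} replaces $m_0+m_1$ by $\mf m$ in them. It does the same in the factor of $\mc E(m_0+m')$ which contains $\mf k$. Next,
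\[
\mc E_0(m_0+m')=\mc E_0(m_0)\,\mc E_0(m')\prod_{m'_z=1}V_0(z)^2\prod_{m'_z=-1}V_0'(z)^{-2}.
\]
The factor $\mc E_0(m_0)$ is handled by Proposition \ref{sea}. Relative to the sea, $1/\prod_b\varpi_b$ gains $1/2\pi y'$ for each massless particle and $2\pi y'$ for each hole.

By Corollary \ref{pot2}(ii), a massive hole contributes $4\sin^2\pi F(c_a)/Lp'(c_a)$ and its interaction with $\mf m_0$.

For the massless excitations of one edge, apply \eqref{coord} to their mutual factors. The powers of $y'$ cancel, the differences of $y$ give the rational part of $\mc R_\ups$, and $\varphi$ gives $\simeq(L\xi'(q))^{-\ell_\ups^2}$. Corollary \ref{pot2}(iii) supplies the rest of $\mc R_\ups$, with errors that add up to $O(\epsilon_L)$. So this edge contributes
\[
(2\pi)^{-\ell_\ups}\,(L\xi'(q))^{-\ell_\ups^2}\,\Omega_\ups^{2\ell_\ups}\,\mc R_\ups .
\]
In the remaining factors of $\mc E_0(m')$, Lemma \ref{sum} moves the massless excitations to $\pm q$. The exponents combine as $\phi_\ups^2+2\phi_\ups\ell_\ups+\ell_\ups^2=\chi_\ups^2$. Since $\frac12\ln\Psi=\ln|\sinh|-\mf k$ and $\mf k(s,s)=\ln\sin\zeta$, the interactions add up to $\mc W$. \qed

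\section{Analysis of the determinant}\label{S6}

\begin{prop}\label{det}
One has $\det_N[\delta_{jk}+\mc K^{(\gamma)}(\la_j,\la_k)w_k]\simeq\Det(\mc K^{(\gamma)},\mc I)$ and $\wh{\mc C}^{(\gamma)}\simeq\mc C^{(\gamma)}$.
\end{prop}

\Proof Put $\ov V=\ov Q/Q_\La$ and $B(\om)=\ov V(\om)/\ov V(\om+\ii\zeta)$. Near $I$ the only poles of $B$ are at the $\la_k$. Let $\ov w_k$ be $w_k$ with $\ov\tau$ in place of $\tau$. It is $2\pi\ii$ times the residue at $\la_k$ of
\begin{equation}\label{res}
\frac{Q_\La(\om+\ii\zeta)}{Q_\La(\om)\,\ov\tau(\om)}=\frac{B}{1-\ee^{-2\pi\ii y}}=\frac{B-\widetilde B}{1-\ee^{2\pi\ii\wh F}},
\qquad \widetilde B=B\,\frac{1-\ee^{2\pi\ii x}}{1-\ee^{2\pi\ii y}} .
\end{equation}
By Lemma \ref{pot} and \eqref{Pi2}, the residue of $V_0/\sin\pi y$ at $\la_k$ is $O(L^C)$. By Lemma \ref{remove}, each excitation multiplies it by $O(L)$ at most. So $\ov w_k=O(L^{C(n+1)})$. As $w_k\doteq\ov w_k$, the sum $\sum_k|w_k-\ov w_k|$ is negligible.

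Choose $\mathscr C$ and $\mathscr C'$ for the limiting data and a given $\varrho$, perturbing $\mathscr C'$ slightly to avoid the $\la_k$. They serve for all nearby $\varrho$ and large $L$, so finitely many choices cover the circle. Between $\mathscr C$ and $\mathscr C'$ the function $B/(1-\ee^{2\pi\ii\wh F})$ has poles only at the $\la_k$, with the same residues as \eqref{res}. Inside $\mathscr C'$ the function \eqref{res} has poles only at the $\la_k$, because $\ov\tau$ has no zeros there. Therefore, for holomorphic $g$,
\[
\sum_k\ov w_k\,g(\la_k)=\oint_{\mathscr C}\frac{B\,g}{1-\ee^{2\pi\ii\wh F}}\,\dd\om-\oint_{\mathscr C'}\frac{\widetilde B\,g}{1-\ee^{2\pi\ii\wh F}}\,\dd\om .
\]
On $\mathscr C$ we have $B\simeq\mc B$ by Lemma \ref{sum}. On $\mathscr C'$ we have $\widetilde B\simeq\mc B^\uparrow$ by Corollary \ref{pot2}(i). Hence the functional $g\mapsto\sum_kw_kg(\la_k)$ is within $O(\epsilon_L)$ of $\mc I$ in norm. Replacing $\la_{k_0}(\varrho)$ by $\theta$ changes $\mc K^{(z)}$ by $O(1/L)$. By Lemma \ref{fred} the two determinants differ by $O(\epsilon_L)$, and by Lemma \ref{radius} this is a relative error.

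For the second claim, Lemma \ref{sum} gives $\ov V\simeq\mc V$ at $\pm\ii\zeta/2$ and at $\theta\pm\ii\zeta$. At these points $V\doteq\ov V$. For $\pm\ii\zeta/2$ this follows from Lemma \ref{coll}(ii). For $\theta\pm\ii\zeta$ it holds because $\theta$ is at distance $c_0/L$ from the middle roots. For the same reason $\mf a\doteq\ee^{2\pi\ii y}$ at $\la_{k_0}(\varrho)$, so that $(1-\mf a)(1-1/\mf a)\simeq4\sin^2\pi F(\theta)$ there. Finally $\ee^{\ii\wh{\mc P}}\simeq\ee^{\ii\mc P}$, and $\sin(\mc P/2)$ stays away from zero. \qed

\medskip
\noindent{\it Proof of Theorem \ref{main} --- } By Proposition \ref{finite} and Lemma \ref{holo}, the left-hand side of \eqref{result} is
\[
A(0)=\oint_{|\varrho|=r_0}A(\varrho)\,\frac{\dd\varrho}{2\pi\ii\varrho}.
\]
On the circle, insert Proposition \ref{norm}, Lemma \ref{remove} and Propositions \ref{prod} and \ref{det} into \eqref{exact}. Since $L\xi'(q)=(L/2\pi)\,p'(q)$, this gives the integrand of \eqref{result}. The version with a frozen exponent follows by applying Cauchy's formula to $A(\varrho)\prod_\ups(L/2\pi)^{\chi_\ups^2(\varrho)-\chi_\ups^2(0)}$ instead. \qed

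\section{Conclusion}

The fine structure of the strings enters the form factor only through the norm and through the values of $V$ in the prefactor. There two uses of the Bethe equations control it. The rest is a statement about two slowly shifted lattices. The existence of string solutions, the resonant values of $\zeta$ and the case $h=0$ lie outside this argument, as they lie outside \cite{K}.

\appendix

\section{Fredholm series}\label{A}

Let $X$ be a disjoint union of open subsets of $\mathbb C$ and isolated points. Let $\mc K$ be bounded and holomorphic on $X\times X$. Let $\mc I$ be a finite combination of point evaluations and contour integrals, and let $\|\mc I\|$ be its norm on bounded holomorphic functions. Define
\[
\Det(\mc K,\mc I)=\sum_{k\ge0}\frac1{k!}\,\mc I^{\otimes k}\Big[\det_k\mc K(s_i,s_j)\Big].
\]
For $\mc I=\sum_jw_j\delta_{s_j}$ this is $\det[\delta_{ij}+\mc K(s_i,s_j)w_j]$.

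\begin{lemma}\label{fred}
$\Det$ is Lipschitz in $(\mc K,\mc I)$ on sets where $\sup|\mc K|$ and $\|\mc I\|$ are bounded.
\end{lemma}

\Proof Applying $\mc I$ in one variable at a time gives $|\mc I^{\otimes k}[g]|\le\|\mc I\|^k\sup|g|$. Change one factor $\mc I$, or one row of the determinant, at a time, and use Hadamard's inequality. The $k$th term then has Lipschitz constant at most $k\,C^kk^{k/2}/k!$, which is summable. \qed

\section{Comparison with the notation of \cite{K}}\label{B}

Our edges $+,-$ are called $R,L$ in \cite{K}, and $\phi_\ups=-\ups\,\mathtt f_\ups^{(\varrho)}$. One has $\Psi_{r,r'}(u)=\Phi_{r,r'}(u)\Phi_{r,r'}(-u)$. Write $\mf m=\mf m_F+\sum_\ups\ell_\ups^\varkappa\delta_{\ups q}$, where $\ell_\ups^\varkappa=\ell_\ups-\ups\varkappa_\ups$ and $\langle\mf m_F,g\rangle=\int_Ig'F$. Integration by parts expresses the pieces of $\mc W$ through the functionals of \cite[Section 4.2]{K}:
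\begin{align*}
\iint{}'\ln|\sinh(s-t)|\,\dd\mf m_F\,\dd\mf m_F&=\mathtt H_0[F]-\big(F(q)^2+F(-q)^2\big)\ln\sinh2q,\\
-\langle\mf m_F\otimes\mf m_F,\mf k\rangle&=\mathtt H_1[F],\\
\langle\mf m_F,\ln\Psi_{1,r}(\cdot-c)\rangle&=\aleph^{(r)}[F](c),\\
2\int{}'\ln|\sinh(s-\ups q)|\,\dd\mf m_F-2\langle\mf m_F,\mf k(\cdot,\ups q)\rangle&=\aleph^{({\rm bd})}[F](\ups q)-2\ups F(\ups q)\ln\sinh2q .
\end{align*}
At a hole the third line is a principal value. Passing to the boundary value $\aleph^{(1)}_-$ turns $4\sin^2\pi F$ into $-(1-\ee^{-2\pi\ii F})^2$. The kernel $\mc K^{(\gamma)}\mc B/(1-\ee^{2\pi\ii F})$ is the kernel $U^{(\gamma)}$ at zero relative twist, \eqref{I} is integration along $\Gamma_q$, and $\mc C^{(\gamma)}\Det^2$ is $\widetilde C^{(\gamma)}$. The quantity $\mc P$ is the excitation momentum, which \cite{K} rewrites in terms of dressed momenta.

With these substitutions \eqref{amp} is the amplitude of \cite[Theorem 4.2]{K}, apart from two points which we read as misprints in the November 2016 version. First, we find no sign $(-1)^{|\La|-|\Ups^{({\rm in})}|}=(-1)^d$. It cannot be present, because $d$ may be odd while, for real roots, all other factors are non-negative at $\varrho=0$. Second, the phase $\vartheta_{c,r}$ differs from $\theta_{r,1}(\cdot-c)$ by a multiple of $\pi$, and this constant has to be kept in \eqref{F}.

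\end{document}
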